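\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Sums of four quadratic endomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Seguins Pazzis showed that, in infinite dimension, any endomorphism of a vector space is a sum of four
endomorphisms annihilated by prescribed split polynomials of degree $2$. We prove this by one induction over
the integers, with no auxiliary lemma. A variant of the argument shows that the polynomials need not be split.
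\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A24; 16S50

\vskip 2mm
\noindent
\emph{Keywords:} Quadratic endomorphism, Infinite dimension, Sum of idempotents, Sum of square-zero endomorphisms.

\section{Introduction}

An endomorphism is \textbf{quadratic} if some polynomial of degree $2$ annihilates it. Idempotents and
square-zero endomorphisms are the standard examples. Sums of such endomorphisms have been examined in two kinds
of settings:
\begin{itemize}
\item For matrices and for bounded operators on a Hilbert space, where the trace or the norm restricts the
possible decompositions \cite{PearcyTopping,WangWu};
\item For arbitrary endomorphisms of an infinite-dimensional vector space, or of a free module of infinite rank,
where four summands always suffice \cite{dSP4,Shitov,Breaz}.
\end{itemize}

This note gives a direct proof of the last fact. We define the four summands together, one basis vector at a
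time. At each vector, two of the summands take the values that their quadratic equations dictate, and the other
two make up the required sum. At the next vector, the two pairs trade roles.

Vector spaces and polynomials are taken over a fixed field $\F$, on which nothing is assumed. We write
$\N=\{0,1,2,\dots\}$, and $\End(V)$ for the algebra of endomorphisms of $V$.

\section{Main results}

We keep the terminology of \cite{dSP4}.

\begin{Def}
Given $p_1,\dots,p_r \in \F[t]$, a \textbf{$(p_1,\dots,p_r)$-sum} in $\End(V)$ is an element of the form
$u_1+\cdots+u_r$, where $u_i \in \End(V)$ and $p_i(u_i)=0$ for each $i$.
\end{Def}

\begin{theo}[de Seguins Pazzis {\cite[Theorem 2]{dSP4}}]\label{split}
If $V$ is an infinite-dimensional vector space and $p_1,\dots,p_4 \in \F[t]$ are split of degree $2$,
then all the elements of $\End(V)$ are $(p_1,p_2,p_3,p_4)$-sums.
\end{theo}

The choices $p_i=t^2$ and $p_i=t^2-t$ give:

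\begin{cor}
If $V$ is infinite-dimensional, each $u \in \End(V)$ can be written with four square-zero summands,
and also with four idempotent summands.
\end{cor}

The original proof of Theorem \ref{split} filters the $\F[t]$-module defined by $u$ along an ordinal. It then
subtracts two quadratic endomorphisms so as to make that module free, and treats free modules separately.

Shitov \cite{Shitov} considered square-zero summands on free modules, and Breaz \cite{Breaz} extended the whole
theorem to free modules of infinite rank. The proof of Breaz is the shortest earlier one that we know of.
(We know these two papers at second hand, and follow the account of \cite{Breaz} given in \cite{BreazRafiliu}.)
It views $\End(V)$ as a ring of $2\times 2$ matrices over a noncommutative ring, and combines two results.
One is a decomposition of $2 \times 2$ matrices under a commutator condition on the trace, a technique that
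goes back to Pearcy and Topping \cite{PearcyTopping}. The other is Mesyan's theorem that all the endomorphisms
of a free module of infinite rank are commutators \cite[Proposition 12]{Mesyan}, which is proved by summing a
series of operators built from shifts.

Our proof needs neither result. It has no commutator equation to solve and no matrix identity to find or to
verify, and the whole of it is about as long as the proof of Mesyan's theorem alone. Its debts to the earlier
arguments are described in Remark \ref{debts}.

The same way of sharing the work between two pairs of summands also gives a stronger statement.

\begin{theo}\label{nonsplit}
Theorem \ref{split} holds for all polynomials $p_1,\dots,p_4$ of degree $2$, split or not.
\end{theo}

In \cite[Section 1.1]{dSP2}, de Seguins Pazzis notes that two of the polynomials may be irreducible, and leaves
the general case open, both for sums and for products. Theorem \ref{nonsplit} answers the question for sums;
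we know of no earlier answer. Products are not considered here.

Both of our proofs apply unchanged to a module with an infinite basis over any unital ring, provided that the
$p_i$ are monic with central coefficients (and, for the first proof, split over the center into monic factors).
In particular, they cover the extension obtained by Breaz.

\begin{Rem}[Optimality]
The number four cannot be lowered \cite[Propositions 4 and 5]{dSP4}. We do not use this, but here is a condensed
form of the trace argument given there. Suppose that a rank $1$ idempotent $u$ equals $a+b+c$, with
$a^2=b^2=c^2=0$. Then $ab+ba=u^2-uc-cu$ has finite rank, so $U:=\im u+\im(ab+ba)$ is finite-dimensional.
The space $W:=U+a(U)+b(U)+ab(U)$ is stable under $a$, $b$ and $u$, hence under $c$. Taking traces on $W$ gives
$1=0$.
\end{Rem}

\begin{Rem}[Translation]\label{translation}
As in \cite{dSP4}, it is enough to prove Theorem \ref{split} for $p_i=t^2-a_it$, with $a_i \in \F$.
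Indeed, let $\lambda_i$ and $\lambda_i+a_i$ be the roots of $p_i$. If $u-\sum_i \lambda_i \id=\sum_i u_i$ with
$u_i^2=a_iu_i$, then the endomorphisms $u_i+\lambda_i\id$ add up to $u$, and $p_i(u_i+\lambda_i\id)=0$.
\end{Rem}

Remark \ref{translation} and Section \ref{splitsection} make up the complete proof of Theorem \ref{split}.
Section \ref{nonsplitsection} is independent of them and proves Theorem \ref{nonsplit}.

\section{Decompositions with split polynomials}\label{splitsection}

Let $V$ be infinite-dimensional, let $u \in \End(V)$, and let $a_1,\dots,a_4 \in \F$. We want endomorphisms
$u_1,\dots,u_4$ with sum $u$ such that $u_i^2=a_iu_i$. This equation holds as soon as there is a subspace $K_i$
such that
\begin{equation}\label{goal}
u_i(V) \subset K_i \qquad \text{and} \qquad u_i(x)=a_i\,x \quad \text{for all } x \in K_i.
\end{equation}
We choose the four subspaces first.

\begin{proof}[Proof of Theorem \ref{split}]
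An infinite set $J$ is in bijection with $J \times \N$, so $V$ has a basis of the form
$(e_{j,n})_{j \in J,\, n \in \N}$. Put $e_{j,-1}:=0$ and $f_{j,n}:=e_{j,n}-e_{j,n-1}$. With $j$ ranging over $J$
and $n$ over $\N$, set
\begin{align*}
K_1&:=\Vect(e_{j,n} : n \text{ even}), & K_3&:=\Vect(e_{j,n} : n \text{ odd}),\\
K_2&:=\Vect(f_{j,n} : n \text{ even}), & K_4&:=\Vect(f_{j,n} : n \text{ odd}).
\end{align*}
Since $e_{j,n}=e_{j,n+1}-f_{j,n+1}$, we have
$$K_1+K_2=V=K_3+K_4.$$

For each $j$, we define four vectors $u_i(e_{j,n}) \in K_i$ by induction on $n$, starting from
$u_i(e_{j,-1})=0$. If $n$ is even, put
$$u_1(e_{j,n}):=a_1\,e_{j,n} \in K_1, \qquad u_2(e_{j,n}):=u_2(e_{j,n-1})+a_2\,f_{j,n} \in K_2,$$
and use $V=K_3+K_4$ to choose $u_3(e_{j,n}) \in K_3$ and $u_4(e_{j,n}) \in K_4$ so that the four vectors add up
to $u(e_{j,n})$. If $n$ is odd, do the same with the indices $(1,2)$ and $(3,4)$ exchanged.

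The resulting endomorphisms $u_1,\dots,u_4$ have sum $u$. By construction, $u_i$ takes its values in $K_i$ and
multiplies each of the listed generators of $K_i$ by $a_i$. This is \eqref{goal}.
\end{proof}

\begin{Rem}\label{debts}
Letting summands alternate between even and odd basis vectors is a device of \cite[Section 3]{dSP4}, where it
serves to decompose a shift. Our subspaces are also related to the commutator method. If $K_3$ is identified with
$K_1$ through $e_{j,2m+1} \mapsto e_{j,2m}$, then in $V=K_1 \oplus K_3$ the spaces $K_4$ and $K_2$ are, up to sign,
the graphs of the identity and of the backward shift. The induction above thus does in one step the work of the
block decomposition and of Mesyan's series. Finally, the $K_i$ do not depend on $u$; the similar idea of drawing
summands from fixed nilpotent subrings appears in \cite{BreazRafiliu}, which follows work of Salwa.
\end{Rem}

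\section{Decompositions with arbitrary polynomials}\label{nonsplitsection}

A summand annihilated by an irreducible polynomial of degree $2$ has no eigenvector, so the subspaces $K_i$ are
no longer available. Instead, the pair that must make up the sum does so by means of a basis vector far ahead.
Its quadratic equations are imposed when the construction reaches that vector.

\begin{proof}[Proof of Theorem \ref{nonsplit}]
Let $u \in \End(V)$. We may assume that $p_i=t^2-a_it-b_i$. Well-order a basis $B$ of $V$ so that each element
has fewer than $|B|$ predecessors, and write $V_{<e}$ for the span of the predecessors of $e \in B$.
By a \emph{pair} we mean $\{1,2\}$ or $\{3,4\}$.

We define $u_1(e),\dots,u_4(e)$ by transfinite induction on $e \in B$, so that the $u_i$ are known on $V_{<e}$
when stage $e$ begins. Each stage also \emph{reserves} one or two elements of $B$, each for one pair.
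No element is reserved twice, and we maintain the following rule: if stage $d$ reserves $e$ for the pair $P$, then
\begin{equation}\label{rule}
d<e \qquad \text{and} \qquad u_i(d) \in \pm e+V_{<e} \quad \text{for both } i \in P.
\end{equation}
At any moment fewer than $|B|$ elements are reserved. Hence, there are unreserved elements beyond any given
finite subset of $B$. Stage $e$ has two steps.

\vskip 2mm
\noindent\textbf{Step 1: The first pair.}
Suppose that an earlier stage $d$ has reserved $e$ for a pair $P$. For $i \in P$, use \eqref{rule} to write
$u_i(d)=\varepsilon_i e+y_i$ with $\varepsilon_i=\pm 1$ and $y_i \in V_{<e}$, and put
$$u_i(e):=\varepsilon_i\bigl(a_i\,u_i(d)+b_i\,d-u_i(y_i)\bigr).$$
This ensures that $p_i(u_i)(d)=0$. If $e$ has not been reserved, take $P:=\{1,2\}$, reserve a new element $g>e$
for $P$, and put $u_1(e)=u_2(e):=g$.

\vskip 2mm
\noindent\textbf{Step 2: The other pair.}
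Let $\{k,l\}$ be the pair other than $P$, and set $r:=u(e)-\sum_{i \in P}u_i(e)$. Reserve for $\{k,l\}$ a new
element $h>e$ such that $r \in V_{<h}$, and put
$$u_k(e):=h, \qquad u_l(e):=r-h.$$

Both steps respect \eqref{rule}, and we obtain endomorphisms $u_1,\dots,u_4$ with sum $u$.

Fix $i$, let $Q$ be the pair that contains it, and set $N:=\Ker p_i(u_i)$, a subspace that is stable under $u_i$.
We show by induction that $N$ contains every $e \in B$. Assume that $V_{<e} \subset N$. If stage $e$ reserves an
element for $Q$, then Step 1, carried out at that element, gives $e \in N$. Otherwise, $e$ was itself reserved for
$Q$ at some stage $d<e$. Then $d \in N$, and \eqref{rule} gives $\pm e \in u_i(d)+V_{<e} \subset N$.
Therefore $p_i(u_i)=0$.
\end{proof}

\end{document}
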